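\documentclass[11pt,a4paper,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ent}{Ent}

\title{An elementary proof of the log-Sobolev inequality\\ for near critical Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauerschmidt and Dagallier bounded the log-Sobolev constant of a ferromagnetic Ising model,
in an arbitrary external field, in terms of its zero-field susceptibility.
We give a short proof of their theorem that assumes no correlation inequality.

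The deepest ingredient of the earlier proofs is the Ding--Song--Sun inequality.
We derive it in about a page from the intermediate value theorem and the inequality of arithmetic and geometric means.
The theorem then follows from a differential inequality for the entropy, which is a calculus form of an argument of Chen and Eldan.
The only result we quote is the tensorisation of entropy for product measures.
\end{abstract}

\section{Main result and proof}

\subsection{Main result}

Fix a finite set $\Lambda$ and write $(\cdot,\cdot)$ and $|\cdot|$ for the Euclidean inner product and norm on $\R^\Lambda$.
Let $A$ be a symmetric $\Lambda\times\Lambda$ matrix whose off-diagonal entries are nonpositive and whose eigenvalues lie in $[0,1]$.
For $\beta\geq 0$ and $h\in\R^\Lambda$, the Ising measure is the probability measure
\begin{equation} \label{e:ising}
  \mu_{\beta,h}(\sigma)\propto e^{-\frac\beta2(\sigma,A\sigma)+(h,\sigma)},
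  \qquad \sigma\in\{\pm1\}^\Lambda .
\end{equation}
With $\sigma^x$ denoting $\sigma$ flipped at $x$, the Dirichlet form and the entropy of a measure $\mu$ are
\begin{equation}
  D_\mu(F)=\frac12\sum_{x\in\Lambda}\E_\mu\big[(F(\sigma)-F(\sigma^x))^2\big],
  \qquad
  \ent_\mu(F)=\E_\mu[F\log F]-\E_\mu F\,\log\E_\mu F .
\end{equation}
Let $\gamma_{\beta,h}$ be the optimal constant in the log-Sobolev inequality
\begin{equation}
  \ent_{\mu_{\beta,h}}(F)\leq\frac{2}{\gamma_{\beta,h}}D_{\mu_{\beta,h}}(\sqrt F),\qquad F\geq0 .
\end{equation}
Finally, let $\rho_\beta$ be the largest eigenvalue of the matrix $(\E_{\mu_{\beta,0}}(\sigma_x\sigma_y))_{x,y}$,
and let
\begin{equation}
  \chi_\beta=\max_{x\in\Lambda}\sum_{y\in\Lambda}\E_{\mu_{\beta,0}}(\sigma_x\sigma_y)
\end{equation}
be the susceptibility.

\begin{theorem} \label{thm:main}
For all $\beta\geq0$ and $h\in\R^\Lambda$, one has $\rho_\beta\leq\chi_\beta$ and
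\begin{equation} \label{e:main}
  \frac1{\gamma_{\beta,h}}
  \leq\frac12\,e^{\int_0^\beta\rho_s\,ds}
  \leq\frac12+\frac12\int_0^\beta e^{2\int_0^t\rho_s\,ds}\,dt .
\end{equation}
In particular,
\begin{equation} \label{e:BD}
  \frac1{\gamma_{\beta,h}}\leq\frac12+\int_0^\beta e^{2\int_0^t\chi_s\,ds}\,dt .
\end{equation}
\end{theorem}

The bound \eqref{e:BD} is the main theorem of Bauerschmidt and Dagallier \cite[Theorem~1.1]{BD}.
It is uniform in the volume and the field as long as the susceptibility stays bounded.
When the susceptibility diverges at the mean-field rate, inserting that rate in the first bound of \eqref{e:main} gives a power law.
We refer to \cite{BD} for models in which this happens and for consequences for Glauber dynamics.

\begin{corollary}
Let $\beta_c,M,L>0$. If $\chi_t\leq M/(\beta_c-t+L^{-2})$ for all $t<\beta_c$, then for $\beta\leq\beta_c$,
\begin{equation}
  \frac1{\gamma_{\beta,h}}\leq\frac12\Big(\frac{\beta_c+L^{-2}}{\beta_c-\beta+L^{-2}}\Big)^{M}.
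\end{equation}
The same holds with $L^{-2}$ replaced by $0$ when $\beta<\beta_c$.
\end{corollary}

The proof in \cite{BD} introduces an auxiliary continuous field, treats its law by the Polchinski equation criterion of \cite{BB},
and converts the resulting continuous gradient back into a discrete one; see also the survey \cite{BBD}.
Chen and Eldan \cite{CE} obtained a variant more directly, from stochastic localisation and what they call entropic stability.
Chen, Chen, Yin and Zhang \cite{CCYZ} recast that argument in terms of a noising and denoising process.
Bounds with the exponential form of the first inequality in \eqref{e:main} come from \cite{CE,CCYZ},
and we claim no novelty for that form.

All of these arguments need a bound on the covariance matrix that is uniform in the external field.
To express it through the susceptibility, one uses the correlation inequality of Ding, Song and Sun \cite{DSS},
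and much of the difficulty of the theorem lies there.
The proof in \cite{DSS} is a double induction whose step requires the FKG inequality,
an optimisation over an auxiliary field, and an inequality in four real parameters.
Recent proofs by Abdelghani, Bauerschmidt, Bodineau and Dagallier \cite{ABBD} and by Ho \cite{Ho} apply to a large class of continuous spins.
They combine a double induction with the FKG inequality and a maximum principle for cooperative parabolic systems.

Our main simplification concerns this inequality.
We keep the induction of \cite{DSS}, but replace the approximate decomposition in its step by an exact one.
The optimisation then disappears, the remaining estimate is the single line \eqref{e:weights},
and the required case of the FKG inequality comes out of the same induction.
For the rest we follow the idea of \cite{CE}, applied to unnormalised sums so that no stochastic calculus is needed.
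We also observe that the exponential bound, tested on linear functions, implies \eqref{e:BD} with its stated constants.

\begin{remark}
The signs of the entries of $A$ matter only for the covariance estimate \eqref{e:cov} below.
In the direction opposite to \eqref{e:main}, the last step of the proof shows that $1/\gamma_{\beta,0}\geq\rho_\beta/2$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

We first prove the correlation inequality, which bounds the Hessian of the free energy by $\rho_t$ in every field.
Next we regard the inverse temperature as time and the field as space.
The unnormalised Dirichlet form then solves a heat equation, while the unnormalised entropy grows faster by a rate of at most $\rho_t$.
At time $0$ the measure is a product, and the two can be compared directly.

The upper bound in the following lemma is \cite[Theorem~1.1]{DSS}, in the midpoint form that also appears in \cite{Ho}.
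Inequalities between vectors are meant coordinatewise, and $e_v$ is the unit vector at $v$.

\begin{lemma} \label{lem:DSS}
Let $K$ be a symmetric matrix with $K_{xy}\geq0$ for $x\neq y$.
For $f\in\R^\Lambda$, let $m(f)\in\R^\Lambda$ be the mean of $\sigma\in\{\pm1\}^\Lambda$ under
$\mu_f(\sigma)\propto e^{\frac12(\sigma,K\sigma)+(f,\sigma)}$.
If $a,b\in\R^\Lambda$ and $c=\frac12(a+b)\geq0$, then
\begin{equation} \label{e:DSS}
  0\leq m(a)+m(b)\leq2m(c).
\end{equation}
\end{lemma}

\begin{proof}
Since $m$ is odd, there is nothing to prove if $c=0$.
We use induction on $|\Lambda|$ and, for given $\Lambda$, on the number of nonzero coordinates of $c$.
Fix $v$ with $c_v>0$.

\smallskip\noindent\emph{Pinning the spin at $v$.}
Let $m^+(f)=\E_{\mu_f}(\sigma\mid\sigma_v=1)$, which does not depend on $f_v$.
Its coordinate at $v$ is $1$, and its other coordinates are the means in the model on $\Lambda\setminus\{v\}$ with field $(f_x+K_{xv})_{x\neq v}$.
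As $K_{xv}\geq0$, the induction hypothesis gives
\begin{equation} \label{e:pinned}
  0\leq m^+(a)+m^+(b)\leq2m^+(c).
\end{equation}
The same reasoning for the pair $(c,-c)$ gives
$m^+(c)\geq-m^+(-c)=\E_{\mu_c}(\sigma\mid\sigma_v=-1)$.
Set $c'=c-c_ve_v$. Then $m(c')$ is a weighted average of these two conditional means, so
\begin{equation} \label{e:mono}
  m(c')\leq m^+(c).
\end{equation}

\smallskip\noindent\emph{Lowering the fields at $v$.}
For $s\in[0,2c_v]$, set $a'=a-se_v$ and $b'=b-(2c_v-s)e_v$.
Their midpoint is $c'$, which has fewer nonzero coordinates than $c$. By induction,
\begin{equation} \label{e:lowered}
  0\leq m(a')+m(b')\leq2m(c').
\end{equation}
For each of the letters $f=a,b,c$, the density of $\mu_f$ with respect to $\mu_{f'}$ is proportional to
$1+(e^{2(f_v-f'_v)}-1)\mathbf 1_{\sigma_v=1}$. Therefore
\begin{equation} \label{e:mixture}
  m(f)=\frac{m(f')+\lambda_f\,m^+(f)}{1+\lambda_f},
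  \qquad
  \lambda_f=(e^{2(f_v-f_v')}-1)\,p_f,
  \qquad
  p_f=\mu_{f'}(\sigma_v=1).
\end{equation}

\smallskip\noindent\emph{Matching the weights.}
The weights $\lambda_a$ and $\lambda_b$ are nonnegative and continuous in $s$.
The first vanishes at $s=0$ and the second at $s=2c_v$, so we can choose $s$ such that $\lambda_a=\lambda_b=:\lambda$.
The coordinate $v$ of \eqref{e:lowered} says that $p_a+p_b\leq2p_c$, and hence $p_ap_b\leq p_c^2$.
With $X=e^s$ and $Y=e^{2c_v-s}$, we have $(X^2-1)(Y^2-1)=(XY-1)^2-(X-Y)^2$, so
\begin{equation} \label{e:weights}
  \lambda^2=(X^2-1)(Y^2-1)\,p_ap_b\leq(XY-1)^2p_c^2=\lambda_c^2 .
\end{equation}
Now add the identities \eqref{e:mixture} for $a$ and $b$, and use \eqref{e:pinned} and \eqref{e:lowered}:
\begin{equation}
  0\leq m(a)+m(b)
  \leq2\,\frac{m(c')+\lambda\,m^+(c)}{1+\lambda}
  \leq2\,\frac{m(c')+\lambda_c\,m^+(c)}{1+\lambda_c}
  =2m(c).
\end{equation}
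The last inequality holds by \eqref{e:mono} and $\lambda\leq\lambda_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Covariance bound.}
Let $\Sigma_t(f)$ be the covariance matrix of $\sigma$ under $\mu_{t,f}$.
Apply Lemma~\ref{lem:DSS} with $K=-tA$, $a=f+\varepsilon e_y$ and $b=-f+\varepsilon e_y$.
Dividing by $2\varepsilon$ and letting $\varepsilon\downarrow0$ gives
$0\leq\Sigma_t(f)_{xy}\leq\Sigma_t(0)_{xy}=\E_{\mu_{t,0}}(\sigma_x\sigma_y)$.
Thus, for all $f,g\in\R^\Lambda$,
\begin{equation} \label{e:cov}
  (g,\Sigma_t(f)g)\leq\sum_{x,y}\Sigma_t(0)_{xy}\,|g_x|\,|g_y|\leq\rho_t|g|^2 .
\end{equation}
Also $1\leq\rho_t\leq\chi_t$, because $\Sigma_t(0)$ has unit diagonal and nonnegative entries with row sums at most $\chi_t$.

\smallskip\noindent\emph{Differential inequality.}
Let $J=1-A$, whose eigenvalues also lie in $[0,1]$. For a function $G$ on $\{\pm1\}^\Lambda$, define
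\begin{equation}
  [G]_t(h)=\sum_\sigma G(\sigma)\,e^{\frac t2(\sigma,J\sigma)+(h,\sigma)} .
\end{equation}
Then $[G]_t(h)/[1]_t(h)=\E_{\mu_{t,h}}G$, since $(\sigma,\sigma)$ is constant. Moreover, $[G]$ solves the heat equation
\begin{equation}
  (\partial_t-\cL)[G]=0,\qquad\cL=\frac12\sum_{x,y}J_{xy}\,\partial_{h_x}\partial_{h_y}.
\end{equation}
Fix $F$, which by continuity we may take strictly positive. Set $Z=[1]$, $W=[F]$, and
\begin{equation}
  U=Z\ent_{\mu_{t,h}}(F)=[F\log F]-W\log\frac WZ,
  \qquad
  V=Z\,D_{\mu_{t,h}}(\sqrt F).
\end{equation}
The Hessian of $(W,Z)\mapsto W\log(W/Z)$ is the quadratic form $(w,z)\mapsto W(w/W-z/Z)^2$.
Since $[F\log F]$, $W$ and $Z$ solve the heat equation, the chain rule gives
\begin{equation} \label{e:heatU}
  (\partial_t-\cL)U=\frac W2(\delta,J\delta)\leq\frac W2|\delta|^2,
  \qquad\delta=\nabla_h\log W-\nabla_h\log Z .
\end{equation}
To bound $\delta$, let $\nu$ be the probability measure proportional to $F\mu_{t,h}$, so that $\E_\nu\sigma=\nabla_h\log W$.
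For $g\in\R^\Lambda$, Jensen's inequality applied to $Z_t(h+g)/W_t(h)=\E_\nu[e^{(g,\sigma)}/F]$ gives the first inequality in
\begin{equation}
  \frac UW=\E_\nu\log F-\log\frac WZ
  \geq(g,\E_\nu\sigma)-\log\frac{Z_t(h+g)}{Z_t(h)}
  \geq(g,\delta)-\frac{\rho_t}2|g|^2 .
\end{equation}
The second is Taylor's formula together with \eqref{e:cov}, as $\Sigma_t$ is the Hessian of $\log Z_t$.
The choice $g=\delta/\rho_t$ yields $|\delta|^2\leq2\rho_tU/W$, which is the entropic stability estimate of \cite{CE}.
By \eqref{e:heatU},
\begin{equation} \label{e:subsol}
  (\partial_t-\cL)U\leq\rho_tU .
\end{equation}

\smallskip\noindent\emph{Initial condition.}
The inequality $U_0\leq V_0$ is the classical log-Sobolev inequality for product Bernoulli measures (see \cite{DSC}).
We include a proof.
Tensorisation of entropy \cite[Proposition~5.6]{Ledoux} states that $\ent_\mu(F)\leq\sum_x\E_\mu\ent_{\mu_x}(F)$ for a product measure $\mu=\bigotimes_x\mu_x$.
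It therefore suffices to treat one spin, equal to $1$ with probability $p\in(0,1)$.
By homogeneity we may assume that $F(1)=r/p$ and $F(-1)=(1-r)/(1-p)$ with $r\in(0,1)$.
The Dirichlet form of $\sqrt F$ minus the entropy of $F$ is then
\begin{equation}
  \psi(r)=\frac12\bigg(\sqrt{\frac rp}-\sqrt{\frac{1-r}{1-p}}\bigg)^2-r\log\frac rp-(1-r)\log\frac{1-r}{1-p}.
\end{equation}
This is nonnegative, because $\psi(p)=\psi'(p)=0$ and
$r(1-r)\psi''(r)=\frac14\big(p(1-p)r(1-r)\big)^{-1/2}-1\geq0$.

\smallskip\noindent\emph{Conclusion.}
Let $P_su(h)=\E\,u(h+\sqrt s\,\xi)$ be the heat semigroup of $\cL$, where $\xi$ is a centred Gaussian vector with covariance $J$.
Then $P_\beta[G]_0=[G]_\beta$ for every $G$.
In particular $P_\beta V_0=V_\beta$, since $V=[G]$ with $G(\sigma)=\frac12\sum_x(\sqrt{F(\sigma)}-\sqrt{F(\sigma^x)})^2$.
The function $U$ and its derivatives grow at most exponentially in $h$, uniformly in $t\in[0,\beta]$:
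indeed $\min F\leq W/Z\leq\max F$, and the derivatives of $\log W$ and $\log Z$ are cumulants of bounded variables.
We may thus differentiate under the expectation, and \eqref{e:subsol} gives
\begin{equation}
  \frac d{dt}P_{\beta-t}U_t=P_{\beta-t}(\partial_t-\cL)U_t\leq\rho_t\,P_{\beta-t}U_t .
\end{equation}
With $R(t)=\exp\int_0^t\rho_s\,ds$, it follows that
$U_\beta\leq R(\beta)P_\beta U_0\leq R(\beta)P_\beta V_0=R(\beta)V_\beta$.
Division by $Z_\beta$ gives the first inequality in \eqref{e:main}, namely
\begin{equation} \label{e:LSI}
  \ent_{\mu_{\beta,h}}(F)\leq R(\beta)\,D_{\mu_{\beta,h}}(\sqrt F).
\end{equation}

Finally, let $g$ be a unit eigenvector of $\Sigma_t(0)$ with eigenvalue $\rho_t$, and take $F=(1+\varepsilon(g,\sigma))^2$.
As $\varepsilon\to0$, we have $\ent_{\mu_{t,0}}(F)=2\varepsilon^2\rho_t+O(\varepsilon^3)$ and $D_{\mu_{t,0}}(\sqrt F)=2\varepsilon^2$.
Hence \eqref{e:LSI} at inverse temperature $t$ implies $\rho_t\leq R(t)$, and so
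\begin{equation}
  R(\beta)=1+\int_0^\beta\rho_tR(t)\,dt\leq1+\int_0^\beta R(t)^2\,dt .
\end{equation}
This is the second inequality in \eqref{e:main}, and \eqref{e:BD} follows from $\rho_s\leq\chi_s$.
\end{proof}

\end{document}
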